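\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uD}{u_{\mathrm D}}
\newcommand{\uS}{u_{\mathrm S}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the $W^{2,p}$-solvability\\
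of parabolic SPDEs in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Du's theorem on $W^{2,p}$-solutions of the Dirichlet
problem for parabolic SPDEs whose gradient noise is tangent to the boundary.
The solution is divided by the distance to the boundary, and the first
derivatives of the quotient are bounded by a weighted energy inequality.
No half-space problem is solved and no change of coordinates is made in the
equation. H\"older continuity follows, with improved exponents except for a
necessary correction in dimension one.
\end{abstract}

\section{Introduction}

Let $G\subset\R^n$ be a domain and let $w^1,w^2,\dots$ be independent Wiener
processes. This note concerns the Dirichlet problem
\begin{equation}\label{eq:main}
\begin{aligned}
&\md u=\big(a^{ij}D_{ij}u+f(t,x,u)\big)\vd t
 +\big(\sigma^{ik}D_iu+g^k(t,x,u)\big)\vd w^k_t
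 \quad\text{in }(0,T]\times G,\\
&u|_{\partial G}=0,\qquad u(0,\cdot)=u_0,
\end{aligned}
\end{equation}
where repeated indices are summed. The coefficients are random, merely
measurable in time, and strongly parabolic: for some $\kappa,K>0$,
\begin{equation}\label{eq:par}
\kappa|\xi|^2+\sigma^{ik}\sigma^{jk}\xi^i\xi^j\le 2a^{ij}\xi^i\xi^j\le K|\xi|^2
\qquad\text{for all }\xi\in\R^n\text{ and }(t,x,\omega).
\end{equation}

For $G=\R^n$ the $L^p$-theory of such equations is due to Krylov \cite{Kr99}.
In the presence of a boundary, the derivatives of $u$ can blow up even for
smooth data \cite{Kr94,Kr03}. One can then either work in weighted spaces
\cite{Kr94,KL,Kim04} or impose compatibility conditions, as Flandoli \cite{Fl}
did for $p=2$. Du \cite{Du} obtained solutions in the unweighted space $W^{2,p}$
for all $p\ge2$, when $g$ vanishes on $\partial G$ and the following holds.

\begin{assumption}\label{as:tan}
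For all $k$, $t$ and $\omega$, the vector field
$\sigma^k=(\sigma^{1k},\dots,\sigma^{nk})$ is tangent to $\partial G$ at every
point of $\partial G$.
\end{assumption}

Du first solves a half-space problem, by combining an odd reflection, a random
translation, the It\^o--Wentzell formula, and the deterministic boundary
estimate for coefficients measurable in time. He then flattens the boundary,
freezes the coefficients, verifies the compatibility conditions in each chart,
and sums over a covering of $\partial G$. The recent Schauder theory \cite{Du26}
also passes through a half-space model. We know of no other proof of the
$W^{2,p}$ result.

Our aim is a proof that needs none of these steps. Its idea can be seen in the
flat case.

\begin{example}
Let $G=\{x^1>0\}$, let $a,\sigma$ be independent of $x$, and let
$\sigma^{1k}=0$. Then $q=u/x^1$ satisfies
\[
\md q=(\mathcal Lq+f/x^1)\vd t+(\sigma^k\cdot Dq+g^k/x^1)\vd w^k_t,\qquad
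\mathcal L=(x^1)^{-2}D_i\big((x^1)^2a^{ij}D_j\big),
\]
and a bound for $D^2u$ in $L^p$ follows from bounds for $Dq$ and $x^1D^2q$.
The operator $\mathcal L$ is symmetric for the weight $(x^1)^2$, which also
removes all boundary terms. So a derivative $v$ of $q$ can be estimated by
It\^o's formula for $\int(x^1)^2|v|^p\vd x$. Tangential derivatives commute with
$\mathcal L$, and
\[
D_1\mathcal Lq=\mathcal LD_1q-2(x^1)^{-2}a^{1j}D_jq .
\]
In the last sum, the term $j=1$ has the favourable sign and the others are
tangential.
\end{example}

In a general domain we replace $x^1$ by a truncated distance function $\rho$
and make this computation once, in all of $G$. We quote three results on
equations: Krylov's estimate in $\R^n$, It\^o's formula for the $L^p$-norm, and
the solvability of the deterministic heat equation in $G$. Versions of all three
are used in \cite{Du} as well, and none concerns noise at a boundary.

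Several ideas come from earlier work. Division by a positive function vanishing
on the boundary is the classical ground state, or Doob, transform. The resulting
equations with weight $\rho^2$ are used for boundary Harnack principles in
\cite{TTV,AFV}; see \cite{DP} for a deterministic $L^p$-theory of such degenerate
equations. The scheme of Proposition~\ref{prop:model}, namely It\^o's formula and
Hardy's inequality followed by whole-space estimates on layers, is that of the
weighted theory \cite{Kr94,KL,Kr09b,Kim14}. Kim and Ryu \cite{KR} apply that
theory to the normal derivative in a Neumann problem. Treating tangential
derivatives first is standard. The contribution of this note is to apply the
weighted scheme to the derivatives of $u/\rho$, where it gives the unweighted
estimate for $u$.

Section~2 states the theorem and the quoted results. Section~3 contains the
proof: a weighted model equation is treated in Subsection~3.1, the a priori
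estimate in 3.2, solvability in 3.3, and H\"older continuity in 3.4.

\section{Notation and main results}

Fix $T>0$, $p\ge2$, and a complete filtered probability space
$(\Omega,\mathcal F,\mathcal F_t,\Prob)$ carrying the $w^k$, with predictable
$\sigma$-field $\mathcal P$. Euclidean and $\ell^2$-norms are both written
$|\cdot|$. The setting is that of \cite{Du}; in particular $G$ may be unbounded.

\begin{defn}
$G\in\mathcal C^2$ means that there are $K_0,\rho_0>0$ with the following
property. For each $z\in\partial G$ there is a diffeomorphism $\psi$ of
$B=B_{\rho_0}(z)$ onto a domain of $\R^n$ such that $\psi(z)=0$,
$\|\psi\|_{C^2}+\|\psi^{-1}\|_{C^2}\le K_0$, $\psi^1>0$ on $B\cap G$, and
$B\cap\partial G=\{\psi^1=0\}$.
\end{defn}

For $s\ge1$ put $W^{s,p}_\circ(G)=W^{s,p}(G)\cap W^{1,p}_0(G)$. Let
$\bW^{m,p}(G,\tau)=L^p(\Omega\times(0,\tau),\mathcal P,W^{m,p}(G))$ and
$\bL^p=\bW^{0,p}$, and define $\bW^{m,p}_\circ$ in the same way. We use the same
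symbols for vector- and $\ell^2$-valued functions, and omit $\tau$ when $\tau=T$.

\begin{defn}
$\cW^{2,p}_\circ(G)$ consists of the $u\in\bW^{2,p}_\circ(G)$ with
$u(0)\in L^p(\Omega,\mathcal F_0,W^{2-2/p,p}_\circ(G))$ such that
$\md u=\uD\vd t+\uS^k\vd w^k_t$ in the sense of distributions, for some
$\uD\in\bL^p(G)$ and $\uS\in\bW^{1,p}_\circ(G;\ell^2)$.
\end{defn}

\begin{assumption}\label{as:coef}
The coefficients $a^{ij}=a^{ji}$ and $\sigma^{ik}$ are
$\mathcal P\times\mathcal B(G)$-measurable and satisfy \eqref{eq:par}. For a
constant $L$ and a modulus of continuity $\varpi$,
\[
|a^{ij}(t,x)-a^{ij}(t,y)|\le\varpi(|x-y|),\qquad
|\sigma^{i\cdot}(t,x)-\sigma^{i\cdot}(t,y)|\le L|x-y|
\]
for all $t$, $\omega$ and $x,y\in\bar G$.
\end{assumption}

\begin{assumption}\label{as:fg}
For each $u\in W^{2,p}_\circ(G)$, the processes $f(u)=f(\cdot,\cdot,u)$ and
$g(u)=g(\cdot,\cdot,u)$ are predictable with values in $L^p(G)$ and
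$W^{1,p}_\circ(G;\ell^2)$. Moreover $f(0)\in\bL^p(G)$ and
$g(0)\in\bW^{1,p}_\circ(G;\ell^2)$. For every $\eps>0$ there is $K_\eps$ such
that, for all $t,\omega$ and $u,v\in W^{2,p}_\circ(G)$,
\[
\|f(u)-f(v)\|_{L^p}+\|g(u)-g(v)\|_{W^{1,p}}
\le\eps\|u-v\|_{W^{2,p}}+K_\eps\|u-v\|_{L^p}.
\]
\end{assumption}

\begin{thm}[Du {\cite[Theorem 2.5]{Du}}]\label{thm:main}
Let $G\in\mathcal C^2$, let Assumptions \ref{as:tan}, \ref{as:coef} and
\ref{as:fg} hold, and let
$u_0\in L^p(\Omega,\mathcal F_0,W^{2-2/p,p}_\circ(G))$.

\emph{(i)} Problem \eqref{eq:main} has exactly one solution
$u\in\cW^{2,p}_\circ(G)$.

\emph{(ii)} With $C$ depending only on $\kappa,K,n,p,T,K_0,\rho_0,L,\varpi$ and
$K_\eps$,
\[
\|u\|^p_{\bW^{2,p}(G)}\le C\big(\|f(0)\|^p_{\bL^p(G)}+\|g(0)\|^p_{\bW^{1,p}(G)}
+\E\|u_0\|^p_{W^{2-2/p,p}(G)}\big).
\]

\emph{(iii)} We have $u\in L^p(\Omega,C^{\alpha/2,\alpha}([0,T]\times\bar G))$
and $Du\in L^p(\Omega,C^{\beta/2,\beta}([0,T]\times\bar G))$ whenever,
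respectively,
\[
0<\alpha<\min\Big\{1-\frac2p,\ 2-\frac{n+2}p\Big\},\qquad
0<\beta<1-\frac{n+2}p .
\]
\end{thm}

Here $C^{\alpha/2,\alpha}$ is the space of bounded functions that are
$\alpha/2$-H\"older in $t$ and $\alpha$-H\"older in $x$. The May 2018 version of
\cite{Du} states (iii) for $p>2$ with $\alpha<1-\frac{n+2}{2p}$ and
$\beta<\frac12-\frac{n+2}{2p}$. Our range of $\beta$ is larger, and our range of
$\alpha$ contains that one when $n\ge2$. For $n=1$, the assertion there is false
if $\alpha>1-2/p$ and true if $\alpha=1-2/p$; both facts are proved in
Remark~\ref{rem:one}. So every valid case of the original statement is covered.

We now state the quoted results. Theorem numbers refer to the arXiv versions.

\begin{lem}[Krylov]\label{lem:K}
Let $\tau\le T$ and $z\in\bW^{1,p}(\R^n,\tau)$ with $z(0)=0$. Let
$F,F^0,h\in\bL^p(\R^n,\tau)$ take values in $\R^n$, $\R$ and $\ell^2$, and let
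$\|\cdot\|$ be the norm of $\bL^p(\R^n,\tau)$.

\emph{(a) (\cite[Corollary 2.2]{Kr10})} If
$\md z=(\dv F+F^0)\vd t+h^k\vd w^k_t$, then
\[
\E\int_0^\tau\!\!\int_{\R^n}|z|^{p-2}
\Big(zF^0-(p-1)F\cdot Dz+\frac{p-1}2|h|^2\Big)\vd x\vd t\ge0 .
\]

\emph{(b) (\cite[Theorem 2.2]{Kr09})} Let Assumption \ref{as:coef} hold on
$\R^n$, and suppose that
\[
\md z=\big(\dv(aDz+F)+F^0\big)\vd t+(\sigma^k\cdot Dz+h^k)\vd w^k_t .
\]
There are $C$ and $\mu_0\ge1$, depending only on $n,p,\kappa,K,L,\varpi$, such
that
\[
\|Dz\|\le C\big(\|F\|+\|h\|+\mu^{-1}\|F^0\|+\mu\|z\|\big)
\qquad\text{for all }\mu\ge\mu_0 .
\]
\end{lem}

Part (b) is the cited theorem with $\lambda=\mu^2$ and $f^0=F^0+\lambda z$.

\begin{lem}[{\cite[Theorem IV.9.1]{LSU}}]\label{lem:heat}
Let $G\in\mathcal C^2$, $f\in L^p((0,T)\times G)$ and
$V_0\in W^{2-2/p,p}_\circ(G)$. The problem $\partial_tV=\Delta V+f$, $V(0)=V_0$
has a unique solution in $L^p((0,T),W^{2,p}_\circ(G))$. Its norm is at most
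$C(n,p,T,K_0,\rho_0)(\|f\|_{L^p}+\|V_0\|_{W^{2-2/p,p}})$.
\end{lem}

We also use textbook facts about Sobolev spaces on $G$: traces, interpolation,
Hardy's inequality, and Stein's extension operator.

\section{Proof of Theorem \ref{thm:main}}

Constants $C$ depend only on the quantities listed in (ii). In Subsections 3.1
and 3.2 we fix $\tau\in(0,T]$, and write $\|\cdot\|$ and $\|\cdot\|_m$ for the
norms of $\bL^p(G,\tau)$ and $\bW^{m,p}(G,\tau)$.

\subsection{A model equation with weight $\rho^2$}

Let $d$ be the signed distance to $\partial G$, positive in $G$. Since $G$
satisfies a uniform two-sided ball condition, there is
$r_0=r_0(n,K_0,\rho_0)\le1$ such that $d$ is $C^2$, with $|D^2d|\le C$, on
$\{|d|<r_0\}$ \cite[Section 14.6]{GT}. Put $\rho=\chi(d)$ in $G$, where $\chi$ is
smooth, $0\le\chi'\le1$, $\chi(s)=s$ for $s\le r_0/2$, and $\chi$ is constant for
$s\ge3r_0/4$. Then
\begin{equation}\label{eq:rho}
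0<\rho\le1,\qquad|D\rho|\le1,\qquad|D^2\rho|\le C,\qquad
\rho=d\ \text{ and }\ |D\rho|=1\ \text{ where }\rho<r_0/2 .
\end{equation}

We may suppose that Assumption \ref{as:coef} holds on all of $\R^n$. Indeed, let
$\pi(x)$ be the point of $\bar G$ nearest to $x$, and let $\vartheta$ be a
Lipschitz cut-off equal to $1$ on $\bar G$ and to $0$ on $\{d\le-r_0/2\}$.
Replace $\sigma$ by $\vartheta\,\sigma\circ\pi$ and $a$ by
$\vartheta^2a\circ\pi+(1-\vartheta^2)KI/2$. This preserves \eqref{eq:par}, and
changes $L$ and $\varpi$ in a controlled way.

The next estimate does not need Assumption \ref{as:tan}.

\begin{prop}\label{prop:model}
Let Assumption \ref{as:coef} hold, and let $c$ be predictable with
$0\le c\le K$. Suppose that $v,\rho Dv\in\bL^p(G,\tau)$, $v(0)=0$, and
\begin{equation}\label{eq:model}
\md v=\Big[\dv\Big(aDv+\frac F\rho\Big)+\frac2\rho\,aD\rho\cdot Dv
+\frac{F^0-cv}{\rho^2}\Big]\md t
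+\Big[\sigma^k\cdot Dv+\frac{h^k}\rho\Big]\md w^k_t
\end{equation}
in $G$, with $F,F^0,h\in\bL^p(G,\tau)$. Then, with $\Phi=|F|+|F^0|+|h|$,
\[
\|v\|+\|\rho Dv\|\le C\big(\|\Phi\|+\|\rho v\|\big).
\]
\end{prop}

\begin{proof}
Put $y=\rho Dv$, and abbreviate \eqref{eq:model} to
$\md v=(\dv A+B)\vd t+H^k\vd w^k_t$. Then
\[
\rho|A|+\rho^2|B|+\rho|H|\le C(|y|+|v|+\Phi).
\]
If $\phi\in C^1(G)$ is bounded together with its gradient and vanishes on a strip
$\{\rho<\delta\}$, then $\phi v$, extended by zero, satisfies in $\R^n$
\begin{equation}\label{eq:cut}
\md(\phi v)=\big(\dv(\phi A)+\phi B-A\cdot D\phi\big)\vd t+\phi H^k\vd w^k_t .
\end{equation}
Below, $\iint$ stands for $\E\int_0^\tau\!\int_G\vd x\vd t$.

\emph{Step 1: the bound for $v$.}
Let $\eta_\delta=\eta(\rho/\delta)$, where $\eta$ is smooth, $0\le\eta\le1$,
$\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. As $\delta\to0$, we have
$\eta_\delta\to1$ and $\rho D\eta_\delta\to0$, pointwise and boundedly.
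Lemma~\ref{lem:K}(a) and \eqref{eq:cut} with $\phi=\rho^{2/p}\eta_\delta$ give
\[
0\le\iint\Big[\phi^p|v|^{p-2}\Big(vB+\frac{p-1}2|H|^2\Big)
-A\cdot D\big(\phi^p|v|^{p-2}v\big)\Big].
\]
By dominated convergence, $\phi^p$ may be replaced by $\rho^2$. The two terms
containing $aD\rho\cdot Dv$ then cancel, which leaves
\[
0\le\iint|v|^{p-2}\Big[vF^0-cv^2-2vF\cdot D\rho-(p-1)(ay+F)\cdot y
+\frac{p-1}2\sum_k|\sigma^k\cdot y+h^k|^2\Big].
\]
By \eqref{eq:par} and $c\ge0$, the bracket is at most
$-\frac\kappa4|y|^2+C\Phi(|v|+\Phi)$. Hence
\begin{equation}\label{eq:J}
J:=\iint|v|^{p-2}|y|^2\le C\big(\|v\|^{p-1}\|\Phi\|+\|v\|^{p-2}\|\Phi\|^2\big).
\end{equation}
Next, integrate the divergence of $\eta_\delta\,\rho|v|^pD\rho$ and let
$\delta\to0$:
\[
\iint\big(|D\rho|^2+\rho\Delta\rho\big)|v|^p
=-p\iint|v|^{p-2}v\,y\cdot D\rho\le p\|v\|^{p/2}J^{1/2}.
\]
By \eqref{eq:rho}, $|D\rho|^2+\rho\Delta\rho\ge\frac12-C\rho^p$. Thus
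$\|v\|^p\le C(J+\|\rho v\|^p)$, and \eqref{eq:J} with Young's inequality gives
\begin{equation}\label{eq:v}
\|v\|\le C\big(\|\Phi\|+\|\rho v\|\big).
\end{equation}

\emph{Step 2: the bound for $y$.}
Take $\zeta\in C_0^\infty(1,2)$ with $\int|\zeta(s)|^p\vd s/s=1$. For $0<r<1$ let
$\zeta_r=\zeta(\rho/r)$, and let $I_r$ be the indicator of $\{r<\rho<2r\}$, so
that $|\zeta_r|+r|D\zeta_r|\le CI_r$. By \eqref{eq:cut}, $z=r\zeta_rv$ satisfies
the equation of Lemma~\ref{lem:K}(b) with the free terms
\[
\tilde F=\frac r\rho\zeta_rF-rv\,aD\zeta_r,\qquad
\tilde h^k=\frac r\rho\zeta_rh^k-rv\,\sigma^k\cdot D\zeta_r,\qquad
\tilde F^0=r\zeta_rB-rA\cdot D\zeta_r .
\]
They obey $|\tilde F|+|\tilde h|\le C(|v|+\Phi)I_r$ and
$r|\tilde F^0|\le C(|y|+|v|+\Phi)I_r$. Also $|\zeta_ry|\le2|Dz|+C|v|I_r$.
Taking $\mu=\Lambda/r$ with $\Lambda\ge\mu_0$, we obtain
\[
\|\zeta_ry\|^p\le C\big\|\big(\Lambda^{-1}|y|+\Lambda|v|+\Phi\big)I_r\big\|^p .
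\]
Integrate this over $(0,1)$ against $\md r/r$. At every point of $G$ we have
$\int_0^1|\zeta_r|^p\vd r/r=1$ and $\int_0^1I_r\vd r/r=\log2$. Therefore
$\|y\|\le C(\Lambda^{-1}\|y\|+\Lambda\|v\|+\|\Phi\|)$. Fix $\Lambda$ large enough
to absorb the first term, and use \eqref{eq:v}.
\end{proof}

\subsection{A priori estimates}

The gradient of a function in $W^{2,p}_\circ(G)$ has a trace normal to
$\partial G$. So, for a bounded Lipschitz vector field $Y$ tangent to
$\partial G$,
\begin{equation}\label{eq:trace}
u\mapsto Y\cdot Du\quad\text{is bounded from }W^{2,p}_\circ(G)
\text{ to }W^{1,p}_\circ(G).
\end{equation}
This applies to $(\sigma^k)_k$, with values in $\ell^2$. It also applies to the
fields
\[
X_{lm}=(D_l\rho)e_m-(D_m\rho)e_l,\qquad\text{which satisfy}\qquad
X_{lm}\cdot D\rho=0,\quad\dv X_{lm}=0 .
\]
Hardy's inequality along the inner normals gives, for
$\varphi\in W^{1,p}_\circ(G)$,
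\begin{equation}\label{eq:hardy}
\|\varphi/\rho^s\|_{L^p}\le C\big(\|\rho^{1-s}D\varphi\|_{L^p}
+\|\varphi\|_{L^p}\big),\qquad s=1,2 .
\end{equation}
For $q=u/\rho$ we have
\begin{equation}\label{eq:hess}
\rho Dq=Du-qD\rho,\qquad
D^2u=\rho D^2q+D\rho\otimes Dq+Dq\otimes D\rho+qD^2\rho .
\end{equation}

\begin{lem}\label{lem:q}
If $u\in W^{2,p}_\circ(G)$ and $q=u/\rho$, then
$\|Dq\|_{L^p}+\|\rho D^2q\|_{L^p}\le C\|u\|_{W^{2,p}}$.
\end{lem}

\begin{proof}
The function $\varphi=\rho^2D_mq=\rho D_mu-uD_m\rho$ lies in $W^{1,p}_\circ(G)$,
and
\[
D_l\varphi=\rho D_{lm}u+X_{lm}\cdot Du-uD_{lm}\rho .
\]
By \eqref{eq:trace} and \eqref{eq:hardy} with $s=1$, we have
$\|D\varphi/\rho\|_{L^p}\le C\|u\|_{W^{2,p}}$. Now use \eqref{eq:hardy} with
$s=2$, and then \eqref{eq:hess}.
\end{proof}

Let $\cW_0=\{u\in\cW^{2,p}_\circ(G):u(0)=0\}$ and
$[u]_\tau=\|u\|_2+\|\uD\|+\|\uS\|_1$.

\begin{prop}\label{prop:apriori}
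Let Assumptions \ref{as:tan} and \ref{as:coef} hold. For $u\in\cW_0$ put
$f=\uD-a^{ij}D_{ij}u$ and $g^k=\uS^k-\sigma^k\cdot Du$. Then
\[
[u]_\tau\le C\big(\|f\|+\|g\|_1+\|u\|\big).
\]
\end{prop}

\begin{proof}
Let $0<\eps\le\kappa/4$, and mollify $a$ in $x$ to get $\bar a$ with
$|a-\bar a|\le\eps$ and $|D\bar a|\le C_\eps$. The pair $(\bar a,\sigma)$
satisfies Assumption \ref{as:coef} with $\kappa/2$ in place of $\kappa$ and with
the same modulus of continuity as $a$. So Proposition~\ref{prop:model} holds for
this pair with a constant independent of $\eps$. In this proof $C$ does not
depend on $\eps$, and $O(\varphi)$ denotes a function bounded by
$C_\eps\varphi$. Put
\[
q=u/\rho,\qquad R=|q|+\rho|Dq|,\qquad
N=\|f\|+\|g\|_1+\eps\|u\|_2+C_\eps\|u\|_1 .
\]
By \eqref{eq:hardy} and \eqref{eq:hess}, $\|R\|\le C\|u\|_1$.

\emph{Step 1: the equation for $q$.} Dividing the equation for $u$ by $\rho$
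gives
\begin{equation}\label{eq:q}
\md q=\Big[\dv(\bar aDq)+\frac2\rho\,\bar aD\rho\cdot Dq
+\frac{\bar f}\rho\Big]\md t
+\Big[\sigma^k\cdot Dq+\frac{\bar g^k}\rho\Big]\md w^k_t,
\end{equation}
where
\begin{align*}
\bar f&=f+(a^{ij}-\bar a^{ij})D_{ij}u+q\,\bar a^{ij}D_{ij}\rho
-\rho\,(D_i\bar a^{ij})D_jq,\\
\bar g^k&=g^k+q\,\sigma^k\cdot D\rho .
\end{align*}
The $\ell^2$-valued function $\sigma\cdot D\rho$ has bounded gradient. By
Assumption \ref{as:tan} it vanishes on $\partial G$, so
$|\sigma\cdot D\rho|\le C\rho$. Hence
$\rho|D(\bar g/\rho)|\le|Dg|+|g|/\rho+CR$. Since $g\in\bW^{1,p}_\circ$ by
\eqref{eq:trace}, inequality \eqref{eq:hardy} yields
\begin{equation}\label{eq:data}
\|\bar f\|+\|\rho D(\bar g/\rho)\|\le CN .
\end{equation}

\emph{Step 2: the equation for a derivative of $q$.}
Let $X$ be one of the fields $X_{lm}$ or $e_l$. Put $\partial_X=X\cdot D$ and
$v=\partial_Xq$. Then $\rho|v|\le CR$, and $v,\rho Dv\in\bL^p$ by
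Lemma~\ref{lem:q}. Because $\dv X=0$, we have $\partial_X\varphi=\dv(\varphi X)$
for $\varphi\in L^p_{\rm loc}$. For a vector field $Y\in W^{1,p}_{\rm loc}$ we
also have
\[
\partial_X\dv Y=\dv\big((X\cdot D)Y-(Y\cdot D)X\big),
\]
which is the identity $D_iD_j(X^iY^j-X^jY^i)=0$. Taking $Y=\bar aDq$ here, and
using the product rule, we find
\begin{align*}
\partial_X\dv(\bar aDq)&=\dv\big(\bar aDv+O(|Dq|)\big),\\
\partial_X\Big(\frac2\rho\,\bar aD\rho\cdot Dq\Big)
&=\frac2\rho\,\bar aD\rho\cdot Dv
-\frac{2\,\partial_X\rho}{\rho^2}\,\bar aD\rho\cdot Dq+O(|Dq|/\rho),\\
\partial_X(\sigma\cdot Dq)&=\sigma\cdot Dv+O(|Dq|).
\end{align*}
Apply $\partial_X$ to \eqref{eq:q}, that is, test it with $-\partial_X\phi$ for
$\phi\in C_0^\infty(G)$. We see that $v$ satisfies \eqref{eq:model} with $\bar a$
in place of $a$, with $c=0$, and with
\begin{equation}\label{eq:F}
F=\bar fX+O(R),\qquad h=\rho\,\partial_X(\bar g/\rho)+O(R),\qquad
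F^0=-2(\partial_X\rho)\,\bar aD\rho\cdot Dq+O(R).
\end{equation}

\emph{Step 3: two choices of $X$.}
First let $X=X_{lm}$. Then $\partial_X\rho=0$, so Proposition~\ref{prop:model},
\eqref{eq:data} and \eqref{eq:F} give
\begin{equation}\label{eq:tang}
\|X_{lm}\cdot Dq\|\le CN .
\end{equation}
Now let $X=e_l$, so that $v=D_lq$. Since
$D_l\rho\,D_jq=vD_j\rho+X_{lj}\cdot Dq$, we have
\[
F^0=-cv-2\bar a^{ij}D_i\rho\,(X_{lj}\cdot Dq)+O(R),\qquad
c=2\bar aD\rho\cdot D\rho\in[0,K].
\]
Thus $v$ satisfies \eqref{eq:model} with this $c$, and with free terms whose
norms are at most $CN$ by \eqref{eq:data} and \eqref{eq:tang}.
Proposition~\ref{prop:model} gives $\|Dq\|+\|\rho D^2q\|\le CN$. By
\eqref{eq:hess},
\[
\|u\|_2\le C\big(\|f\|+\|g\|_1+\eps\|u\|_2+C_\eps\|u\|_1\big).
\]
Fix $\eps$ with $C\eps\le1/2$, and then use the interpolation inequality
$\|u\|_1\le\delta\|u\|_2+C_\delta\|u\|$. This bounds $\|u\|_2$. The bounds for
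$\uD$ and $\uS$ follow from the definitions of $f$ and $g$.
\end{proof}

\subsection{Existence and uniqueness}

The Burkholder--Davis--Gundy (BDG) and H\"older inequalities give, for $m=0,1$,
\begin{equation}\label{eq:bdg}
\E\Big\|\int_s^t\uS^k\vd w^k\Big\|^p_{W^{m,p}}
\le C(t-s)^{p/2-1}\,\E\int_s^t\|\uS\|^p_{W^{m,p}}\vd r .
\end{equation}
Consequently $(\cW_0,[\,\cdot\,]_T)$ is a Banach space, and
\begin{equation}\label{eq:low}
\|u\|^p_{\bL^p(G,\tau)}\le C\int_0^\tau[u]_t^p\vd t\qquad\text{for }u\in\cW_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
A single continuity argument handles the coefficients, the nonlinearity and the
initial value. Let $V\in\cW^{2,p}_\circ(G)$ be the solution of
$\partial_tV=\Delta V$, $V(0)=u_0$ from Lemma~\ref{lem:heat}. Let
$\bY=\bL^p(G)\times\bW^{1,p}_\circ(G;\ell^2)$. For $\theta\in[0,1]$ define
$\cA_\theta=\cA_0-\theta\cB:V+\cW_0\to\bY$ by
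\[
\cA_0u=(\uD-\Delta u,\ \uS),\qquad
\cB u=\big(a^{ij}D_{ij}u-\Delta u+f(u),\ \sigma\cdot Du+g(u)\big).
\]
By \eqref{eq:trace} and Assumption \ref{as:fg}, $\cB$ is a Lipschitz map from
$\bW^{2,p}_\circ(G)$ to $\bY$. Problem \eqref{eq:main} is the equation
$\cA_1u=0$.

The pairs $(\theta a+(1-\theta)I,\theta\sigma)$ satisfy Assumptions \ref{as:tan}
and \ref{as:coef} uniformly in $\theta$. Let $u,u'\in V+\cW_0$.
Proposition~\ref{prop:apriori} and Assumption \ref{as:fg}, with $\eps$ small, give
\[
[u-u']_\tau\le C\big(\|\cA_\theta u-\cA_\theta u'\|_{\bY}
+\|u-u'\|_{\bL^p(G,\tau)}\big)\qquad\text{for all }\tau\le T .
\]
By \eqref{eq:low} and Gronwall's lemma,
\begin{equation}\label{eq:inv}
[u-u']_T\le C\|\cA_\theta u-\cA_\theta u'\|_{\bY}.
\end{equation}
With $\theta=1$ this proves uniqueness. With $\theta=1$ and $u'=V$ it shows that
a solution satisfies $[u-V]_T\le C\|\cB V\|_{\bY}$. This is (ii), in view of
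Lemma~\ref{lem:heat}.

Next we show that $\cA_0$ is onto, by the approximation used in \cite{Kim04,Du}.
The map is affine and continuous, and its range is closed by \eqref{eq:inv}. So
it is enough to reach the dense set of pairs $(\hat f,\hat g)\in\bY$ in which
only finitely many $\hat g^k$ are nonzero, each being a finite sum of bounded
predictable processes times functions from $C_0^\infty(G)$. For such a pair put
$M=\int_0^\cdot\hat g^k\vd w^k$. For each $\omega$, let $U$ solve
\[
\partial_tU=\Delta U+\hat f+\Delta M,\qquad U(0)=0,
\]
by Lemma~\ref{lem:heat}. The process $U$ is predictable, since it is continuous
in $L^p(G)$ and $U(t)$ depends continuously on the forcing restricted to $(0,t)$.
Then $U+M\in\cW_0$ and $\cA_0(V+U+M)=(\hat f,\hat g)$.

Finally, suppose that $\cA_\theta$ is onto. For $b\in\bY$, the equation
$\cA_{\theta'}u=b$ reads
\[
u=\cA_\theta^{-1}\big(b+(\theta'-\theta)\cB u\big).
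\]
By \eqref{eq:inv}, the right-hand side is a contraction of $V+\cW_0$ when
$|\theta'-\theta|$ is below a constant independent of $\theta$. After finitely
many steps we conclude that $\cA_1$ is onto.
\end{proof}

\subsection{Embedding for $\cW^{2,p}_\circ(G)$}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Let $p>2$, $u\in\cW^{2,p}_\circ(G)$, $M=\int_0^\cdot\uS^k\vd w^k$ and
$0<\gamma<\frac12-\frac1p$. For a dyadic subinterval $I$ of $[0,T]$, let $M(I)$
be the increment of $M$ over $I$. By the usual chaining, the $\gamma$-H\"older
seminorm of $M$ in $W^{1,p}(G)$ satisfies
\[
\langle M\rangle_\gamma\le C\sup_I|I|^{-\gamma}\|M(I)\|_{W^{1,p}} .
\]
Bound the $p$-th power of the supremum by the sum over $I$, and use
\eqref{eq:bdg}. This gives $\E\langle M\rangle_\gamma^p<\infty$. Hence
\[
\Xi:=\langle M\rangle_\gamma+\|u\|_{L^p((0,T),W^{2,p}(G))}
+\|\uD\|_{L^p((0,T)\times G)}\in L^p(\Omega).
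\]

The rest is pathwise. Let $E$ be Stein's extension operator
\cite[Chapter VI]{St}, which is bounded from $W^{m,p}(G)$ to $W^{m,p}(\R^n)$ for
$m=0,1,2$. Let $Eu=\sum_{j\ge0}U_j$ be the Littlewood--Paley decomposition in
$x$. The $j$-th projection has norm at most $C2^{-mj}$ from $W^{m,p}$ to $L^p$.
So, for $|t-s|\le T4^{-j}$,
\[
\|U_j(t)-U_j(s)\|_{L^p}\le C\Xi\big(|t-s|^{1-1/p}+2^{-j}|t-s|^\gamma\big)
\le C\Xi\,2^{-j}|t-s|^\gamma .
\]
Every subinterval of length $T4^{-j}$ contains a point $s$ at which
$\|u(s)\|_{W^{2,p}}\le C\Xi4^{j/p}$, and there
$\|U_j(s)\|_{L^p}\le C\Xi2^{-j(2-2/p)}$. Since $1+2\gamma\le2-2/p$, the two
bounds give
\[
\sup_t\|U_j(t)\|_{L^p}\le C\Xi\,2^{-j(1+2\gamma)} .
\]
By these estimates and Bernstein's inequality, for $0<\alpha\le2\gamma$ and
$m=0,1$,
\[
\|D^mU_j\|_{C^{\alpha/2,\alpha}([0,T]\times\R^n)}
\le C\Xi\,2^{-j(1+2\gamma-\alpha-m-n/p)} .
\]
The sum over $j$ converges if $\alpha<1+2\gamma-m-n/p$. Taking $\gamma$ close to
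$\frac12-\frac1p$ proves (iii).
\end{proof}

\begin{rem}[The case $n=1$]\label{rem:one}
The exponent $1-2/p$ cannot be exceeded. Take $G=(0,1)$, $a=1$, $\sigma=0$,
$0\ne\varphi\in C_0^\infty(G)$, $0<\nu<1/p$ and
$m_t=\int_0^ts^{-\nu}\vd w^1_s$. Then $u=m_t\varphi$ solves \eqref{eq:main} with
the admissible data $u_0=0$, $f=-m_t\varphi''$ and
$g=(t^{-\nu}\varphi,0,\dots)$. As $m_t$ is Gaussian with variance
$t^{1-2\nu}/(1-2\nu)$, we have $t^{-\alpha/2}|m_t|\to\infty$ in probability as
$t\to0$ whenever $\alpha>1-2\nu$. For any $\alpha>1-2/p$ this happens with $\nu$
close to $1/p$.

The borderline value $\alpha=1-2/p$ is admissible. The proof above yields it once
we know that $\E\langle M\rangle_\gamma^p<\infty$ for $\gamma=\frac12-\frac1p$.
We check this by Hedberg's truncation and Lenglart's stopping argument. Let
$H=\|\uS\|_{W^{1,p}}$ and $S=\|H\|_{L^p(0,T)}$, and let $H_*^2$ be the maximal
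function of $H^2$. For $t\in I$,
\[
b_I:=|I|^{-\gamma}\Big(\int_IH^2\Big)^{1/2}\le\min\{S,\ |I|^{1/p}H_*(t)\}.
\]
Summing two geometric series and using the maximal inequality in $L^{p/2}$, we get
\[
\sum_Ib_I^{2p}=\int_0^T\sum_{I\ni t}|I|^{-1}b_I^{2p}\vd t
\le CS^p\int_0^TH_*^p\vd t\le CS^{2p}.
\]
The BDG inequality in $W^{1,p}$ therefore gives
$\E\langle M\rangle_\gamma^{2p}\le C\,\E S^{2p}$. Apply this to $M$ stopped when
$\int_0^tH^p$ reaches $\lambda^p$:
\[
\Prob\big(\langle M\rangle_\gamma>\lambda\big)
\le\Prob(S\ge\lambda)+C\lambda^{-2p}\,\E\min(S,\lambda)^{2p}.
\]
Integration against $\lambda^{p-1}\md\lambda$ gives
$\E\langle M\rangle_\gamma^p\le C\,\E S^p<\infty$.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{AFV} A. Audrito, G. Fioravanti and S. Vita, Higher order Schauder
estimates for degenerate or singular parabolic equations, arXiv:2403.08575.

\bibitem{DP} H. Dong and T. Phan, On parabolic and elliptic equations with
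singular or degenerate coefficients, arXiv:2007.04385.

\bibitem{Du} K. Du, $W^{2,p}$-solutions of parabolic SPDEs in general domains,
\emph{Stochastic Process. Appl.} 130 (2020); arXiv:1805.06586.

\bibitem{Du26} K. Du, Schauder estimates and classical solutions of the Dirichlet
problem for stochastic parabolic equations, arXiv:2604.17973.

\bibitem{Fl} F. Flandoli, Dirichlet boundary value problem for stochastic
parabolic equations: compatibility relations and regularity of solutions,
\emph{Stochastics Stochastics Rep.} 29 (1990), 331--357.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, 2001.

\bibitem{Kim04} K.-H. Kim, On stochastic partial differential equations with
variable coefficients in $C^1$ domains, \emph{Stochastic Process. Appl.} 112
(2004), 261--283.

\bibitem{Kim14} K.-H. Kim, A weighted Sobolev space theory of parabolic
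stochastic PDEs on non-smooth domains, arXiv:1109.4727.

\bibitem{KR} K.-H. Kim and J. Ryu, The Neumann problem for stochastic partial
differential equations, arXiv:2610.24493.

\bibitem{Kr94} N. V. Krylov, A $W^n_2$-theory of the Dirichlet problem for SPDEs
in general smooth domains, \emph{Probab. Theory Related Fields} 98 (1994),
389--421.

\bibitem{Kr99} N. V. Krylov, An analytic approach to SPDEs, in \emph{Stochastic
Partial Differential Equations: Six Perspectives}, Amer. Math. Soc., 1999,
185--242.

\bibitem{Kr03} N. V. Krylov, Brownian trajectory is a regular lateral boundary
for the heat equation, \emph{SIAM J. Math. Anal.} 34 (2003), 1167--1182.

\bibitem{Kr09} N. V. Krylov, On divergence form SPDEs with VMO coefficients,
\emph{SIAM J. Math. Anal.} 40 (2009), 2262--2285; arXiv:0806.1925.

\bibitem{Kr09b} N. V. Krylov, On divergence form SPDEs with VMO coefficients in a
half space, \emph{Stochastic Process. Appl.} 119 (2009); arXiv:0806.1963.

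\bibitem{Kr10} N. V. Krylov, It\^o's formula for the $L_p$-norm of stochastic
$W^1_p$-valued processes, \emph{Probab. Theory Related Fields} 147 (2010),
583--605; arXiv:0806.1557.

\bibitem{KL} N. V. Krylov and S. V. Lototsky, A Sobolev space theory of SPDEs
with constant coefficients in a half space, \emph{SIAM J. Math. Anal.} 31 (1999),
19--33.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc.,
1968.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{TTV} S. Terracini, G. Tortone and S. Vita, Higher order boundary Harnack
principle via degenerate equations, arXiv:2301.00227.

\end{thebibliography}
\end{document}
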